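# A short proof of the APTAS for bin packing with clique-graph conflicts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doron-Arad, Kulik and Shachnai proved that bin packing has an asymptotic polynomial-time approximation scheme (APTAS) when the items are partitioned into groups and no bin may contain two items of one group. We prove this with three short lemmas. The only outside results used are Kőnig's edge-colouring theorem and the polynomial solvability of linear programs. The algorithm guesses a constant number of bin templates, solves an explicit linear program, rounds it, and edge-colours one bipartite graph per template. Two short additions reduce the additive constant to 1 and recover the fully polynomial scheme for partition matroids, with a smaller additive term.

## 1. Introduction

An instance of *group bin packing* (GBP), also called bin packing with clique-graph conflicts, is a set $I$ of $n$ items with rational sizes $s(i)\in(0,1]$, partitioned into groups. A bin is *feasible* if its items have total size at most 1 and belong to distinct groups. A *packing* is a partition of $I$ into feasible bins, and $\mathrm{OPT}$ is the least number of bins in a packing. An APTAS provides, for each fixed $\varepsilon>0$, a polynomial-time algorithm that uses at most $(1+\varepsilon)\mathrm{OPT}+O_\varepsilon(1)$ bins.

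### Previous results

A ratio of 2.7 follows from Jansen and Öhring [12], and a ratio of 2 from Adany et al. [1]. Jansen [11] gave an asymptotic scheme that covers groups of bounded cardinality. We know of two proofs that GBP has an APTAS in general, both by Doron-Arad, Kulik and Shachnai.

* **The original proof [5]** divides the items into large, medium and small. It enumerates patterns for the larger items and repairs conflicts by swapping. The small items need four more phases: recursive enumeration, eviction, rounding by a theorem on the vertices of a polytope, and greedy packing. Discarded items are packed with [1], and instances with small optimum are passed to [11].
* **The later proof [6]** gives a fully polynomial asymptotic scheme (AFPTAS) and allows any partition matroid. It reduces to structured instances and solves the configuration LP. It then runs procedures Evict, Shift, Partition and Pack, and reconstructs a packing of the original instance. It also yields $\mathrm{OPT}+O(\mathrm{OPT}/(\log\log \mathrm{OPT})^{1/17})$ bins in polynomial time.

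Jaykrishnan and Levin [13] simplified the schemes for the related problem with a single cardinality constraint.

### What is new

Our main contribution is a short proof of the main theorem of [5], in the following explicit form.

**Theorem 1.** *For every fixed integer $k\ge2$, a deterministic polynomial-time algorithm packs every GBP instance in at most*
$$\frac{k+3}{k-1}\,\mathrm{OPT}+C_k$$
*bins, where $C_k=2k^4+(4k+5)k^{7k}$. Taking $k=\lceil 4/\varepsilon\rceil+1$ gives an APTAS.*

Section 2 is the entire proof. It has no large, medium or small items, no swapping, no eviction, no recursion, and no separate case for small $\mathrm{OPT}$. Two ideas remove these steps.

1. **Cut each item at roughly the size of the $k$-th largest item in its bin.** The parts above the cut get individual slots, and the parts below it share the remaining room. That room is automatically at least $k$ times as large as any part placed in it, even when the bin is exactly full.
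2. **Enforce conflicts only on average.** Kőnig's theorem turns a bound on the number of items from each group into conflict-free bins. We may therefore create a few fractional conflicts and pay for them with slightly more bins.

Section 3 is not needed for Theorem 1. It proves the bound $(1+\varepsilon)\mathrm{OPT}+1$, recovers the AFPTAS of [6], and improves the additive term of [6] to $O(\mathrm{OPT}\log\log\mathrm{OPT}/\log\mathrm{OPT})$.

### Credit for the ingredients

Cutting a sorted list into rows, as in Lemma 1, is familiar from Shmoys and Tardos [16], and together with Kőnig's theorem from weighted edge colouring [7, 3]. Lemma 2 is a fractional form of linear grouping [9]; fractional grouping is also used in [6]. Treating a few groups individually and pooling the rest comes from Das and Wiese [4] and from [5]. Bins are described by slots and reserved room in [8, 6, 10]. Lemma 3 is the Beck–Fiala argument [2] (see also [14]), which we prove in full.

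## 2. Proof of Theorem 1

We use Kőnig's theorem [15] in this form: *the edges of a bipartite multigraph of maximum degree at most $q$ can be partitioned into at most $q$ matchings, in polynomial time.*

### 2.1 Templates

A *template* is a sequence $a=(a_1,\dots,a_k)$ with $a_1\ge\dots\ge a_k$ and $\sum_j a_j\le1$, in which every entry is 0, 1 or an item size. There are at most $(n+2)^k$ templates. The *cut* $\theta$ and the *room* $R$ of $a$ are
$$\theta=a_k,\qquad R=1-\sum_{j=1}^k(a_j-\theta).$$
Since $\sum_j a_j\le 1$, we have
$$R\ge k\theta. \tag{1}$$
Informally, the template reserves space $a_j-\theta$ for the part of the $j$-th largest item above the cut. The parts below the cut share the room $R$.

For a real $y\ge0$, say that a vector $x\in\mathbb R_{\ge0}^I$ *fits $y$ copies of $a$* if

$$\sum_{i\in G}x_i\le y\quad\text{for every group }G, \tag{G}$$

$$\sum_{i:\,s(i)>a_j}x_i\le (j-1)\,y\quad\text{for }j=1,\dots,k, \tag{S}$$

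$$\sum_{i}\min\{s(i),\theta\}\,x_i\le R\,y. \tag{V}$$

We identify a set of items with its indicator vector. The conditions are additive: if $x$ fits $y$ copies of $a$ and $x'$ fits $y'$ copies, then $x+x'$ fits $y+y'$ copies.

For a set $\mathcal T$ of templates, let $\mathrm{LP}(\mathcal T)$ be the following linear program in nonnegative variables $x^a_i$ and $y_a$:
$$\text{minimise }\sum_{a\in\mathcal T}y_a\quad\text{subject to}\quad \sum_{a\in\mathcal T}x^a=\mathbf 1,\qquad x^a\text{ fits }y_a\text{ copies of }a\quad(a\in\mathcal T).$$

### 2.2 A set that fits can be packed

**Lemma 1.** *If a set $J\subseteq I$ fits $y$ copies of a template $a$, then $J$ can be packed in polynomial time into at most $q=\lceil ky/(k-1)\rceil$ bins.*

*Proof.* We may assume $J\neq\emptyset$, so $y\ge 1$ by (G). Sort $J$ by nonincreasing size and cut it into consecutive *rows* of $q$ items, where the last row may be shorter. Form a bipartite multigraph in which each item is an edge joining its group to its row. By (G), every degree is at most $q$. Kőnig's theorem splits $J$ into at most $q$ sets, each with at most one item from each group and at most one from each row.

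Let $u_j$ be the largest size in row $j$. It remains to show that $\sum_j u_j\le1$.

For $j\le k$ we have $u_j\le a_j$. Otherwise at least $(j-1)q+1$ items would be larger than $a_j$, contrary to (S). In particular $u_j\le\theta$ for $j\ge k$. Hence
$$\sum_j\max\{u_j-\theta,0\}\le\sum_{j=1}^k(a_j-\theta)=1-R.$$
For $j\ge2$, the value $\min\{u_j,\theta\}$ is at most the average of $\min\{s(i),\theta\}$ over the $q$ items of row $j-1$. By (V) and (1),
$$\sum_j\min\{u_j,\theta\}\le\theta+\frac{Ry}{q}\le\frac Rk+\frac{(k-1)R}{k}=R.$$
Adding the two bounds gives $\sum_j u_j\le1$. ∎

### 2.3 A constant number of templates suffices

**Lemma 2.** *If $I$ has a packing in $m$ bins, then there is a set $\mathcal T$ of at most $k^{7k}$ templates such that $\mathrm{LP}(\mathcal T)$ has a solution of value at most $(1+3/k)m+k^4$.*

*Proof.* Add dummy items of size 0, each in its own group, until every bin has at least $k$ items. Deleting them at the end preserves (G), (S) and (V). Let $h_1(B),\dots,h_k(B)$ be the $k$ largest items of bin $B$, in nonincreasing order of size. Call these items *heads*. There are $km$ heads.

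**Blocks.** A group is *frequent* if it contains more than $m/k^3$ heads, and *rare* otherwise. Fewer than $k^4$ groups are frequent. Make one list of heads for each frequent group. Make one more list, the *pool*, containing the heads of all rare groups. There are at most $k^4$ lists.

Sort each list by nonincreasing size and cut it into consecutive *blocks*. Blocks have $\lceil m/k\rceil$ items in the pool and $\lceil m/k^5\rceil$ items in the other lists, except that the last block of a list may be shorter. There are at most $k^6$ full blocks and $k^4$ short ones, so there are fewer than $k^7$ blocks.

Let $H$ be the union of the first blocks of all lists. Then
$$|H|\le \Big(\frac mk+1\Big)+(k^4-1)\Big(\frac m{k^5}+1\Big)\le \frac{2m}k+k^4.$$
The set $H$ fits $|H|$ copies of the template $(1,0,\dots,0)$.

**Shifting.** Turn each bin $B$ into a vector $x^B$ as follows. Keep its non-heads, each with coefficient 1, and remove its heads. If a removed head lies in a block $X$ that is followed in its list by a block $X'$, replace the head by a $1/|X|$ fraction of every item of $X'$. This *replacement* has total mass $|X'|/|X|\le1$.

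Each item of $X'$ receives mass $1/|X|$ from each of the $|X|$ heads in $X$. Thus $\sum_B x^B$ is the indicator vector of the items outside $H$.

**Templates.** The *type* of a bin $B$ is the sequence of blocks containing $h_1(B),\dots,h_k(B)$. There are fewer than $k^{7k}$ types. Fix a type that occurs, let $B$ range over the bins of that type, and put
$$\ell_j=\min_B s(h_j(B)),\qquad \theta=\max_B s(h_k(B)),\qquad a_j=\max\{\ell_j,\theta\}.$$
The sequence $a$ is nonincreasing, and $a_k=\theta$. A bin $B^*$ attaining the maximum $\theta$ has $s(h_j(B^*))\ge a_j$ for all $j$. Hence $\sum_j a_j\le1$, and $a$ is a template with cut $\theta$.

Let $B$ be any bin of this type. Its non-heads have size at most $\theta$. The items replacing $h_j(B)$ have size at most $\ell_j$, because the $j$-th heads of all bins of this type lie in one block and the replacement comes from the next block. We check that $x^B$ fits $1+1/k$ copies of $a$.

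* **(G).** The mass of a frequent group in $B$ has not increased, so it is at most 1. A rare group has at most one non-head in $B$. Each of the at most $k$ replacements from the pool adds at most $(m/k^3)/\lceil m/k\rceil\le1/k^2$ to its mass. Its total mass is therefore at most $1+1/k$.
* **(S).** Only the replacements of $h_1(B),\dots,h_{j-1}(B)$ can contain items larger than $a_j$. Their total mass is at most $j-1$.
* **(V).** The non-heads have total size at most $1-\sum_j\ell_j$. The replacement of $h_j(B)$ contributes at most $\min\{\ell_j,\theta\}$. Since $\ell_j-\min\{\ell_j,\theta\}=a_j-\theta$, the left side of (V) is at most $1-\sum_j(a_j-\theta)=R$.

Let $\mathcal T$ consist of $(1,0,\dots,0)$ and the templates of all types. By additivity, $H$ and the vectors $x^B$ give a solution of $\mathrm{LP}(\mathcal T)$ of value
$$(1+1/k)m+|H|\le(1+3/k)m+k^4.\qquad∎$$

### 2.4 Rounding

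**Lemma 3 (Beck–Fiala).** *Let the coordinates of a rational vector $x\ge0$ be partitioned into classes, each with sum 1. Let $A$ be a nonnegative rational matrix with column sums at most $\Delta$, where $\Delta>0$. In polynomial time one can find a 0/1 vector $\hat x$ that has exactly one 1 in each class, vanishes wherever $x$ does, and satisfies $A\hat x\le Ax+2\Delta\mathbf 1$.*

*Proof.* Let $F$ be the set of coordinates strictly between 0 and 1, and suppose $F\ne\emptyset$. A class that meets $F$ has at least two coordinates in $F$, so at most $|F|/2$ classes meet $F$. Call a row of $A$ *heavy* if its entries in the columns $F$ sum to more than $2\Delta$. All entries in these columns sum to at most $\Delta|F|$, so fewer than $|F|/2$ rows are heavy.

These classes and rows impose fewer than $|F|$ linear conditions. So there is a nonzero direction $d$, supported on $F$, that changes no class sum and no heavy row. Move $x$ along $d$ until a coordinate in $F$ reaches 0 or 1, and repeat. Each step shrinks $F$, so the process ends at a 0/1 vector.

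The value of a row is constant while the row is heavy. Once it is not heavy, the coordinates that can still change have coefficients summing to at most $2\Delta$. Its value therefore rises by at most $2\Delta$ in total.

Gaussian elimination gives an integral $d$ of bit length polynomial in that of $A$. Each step multiplies a common denominator of $x$ by one entry of $d$, so all numbers keep polynomial length. ∎

### 2.5 The algorithm

**Step 1: solve.** Solve $\mathrm{LP}(\mathcal T)$ for every set $\mathcal T$ of at most $k^{7k}$ templates. For fixed $k$ there are polynomially many such sets. Keep a feasible solution of least value $Y$. By Lemma 2,
$$Y\le(1+3/k)\mathrm{OPT}+k^4.$$

**Step 2: round.** Apply Lemma 3 to the variables $x^a_i$, with one class for each item $i$. The matrix $A$ is defined as follows. Each constraint in (G), (S) and (V) has the form $\sum_i w_i x_i^a\le b\,y_a$ with $w_i,b\ge0$.

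* If $b=0$, the constraint only says that certain variables vanish, and the rounding preserves this.
* If $b>0$, make the coefficients $w_i/b$ a row of $A$. They are at most 1, using (1) in the case of (V).

Each variable occurs in one row from (G), at most $k-1$ rows from (S), and at most one row from (V). So we may take $\Delta=k+1$. The rounding partitions $I$ into sets $J_a$, for $a\in\mathcal T$, such that $J_a$ fits $y_a+2k+2$ copies of $a$.

**Step 3: pack.** Pack each $J_a$ by Lemma 1. Since $k/(k-1)\le2$, the number of bins is at most
$$\sum_{a\in\mathcal T}\Big\lceil\frac{k}{k-1}(y_a+2k+2)\Big\rceil\le\frac{k}{k-1}Y+(4k+5)|\mathcal T|. \tag{2}$$
By Step 1, this is at most $\frac{k+3}{k-1}\mathrm{OPT}+C_k$. This proves Theorem 1. ∎

## 3. Two complements

### 3.1 Additive constant 1

The definition of an APTAS in [5] allows any additive constant, but the final proof there states the bound $(1+\varepsilon)\mathrm{OPT}+1$. We obtain this form too.

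**Theorem 2.** *For every fixed $\varepsilon>0$, a GBP instance can be packed in at most $(1+\varepsilon)\mathrm{OPT}+1$ bins in polynomial time.*

*Proof.* Theorem 1 gives $(1+\varepsilon/2)\mathrm{OPT}+C$ bins, where $C$ depends only on $\varepsilon$. This suffices if $\mathrm{OPT}\ge2C/\varepsilon$. For each constant $m$, we show how to find a packing in $m+1$ bins whenever one in $m$ bins exists. Running this for all $m<2C/\varepsilon$, together with Theorem 1, and keeping the best packing proves the claim.

For each bin $b$ of a packing in $m$ bins, guess the set $H_b$ of its $4m^2$ largest items, or all its items if it has fewer. There are polynomially many guesses, and we consider only disjoint feasible sets $H_b$. Call $b$ *open* if $|H_b|=4m^2$, and in that case let $\theta_b>0$ be the least size in $H_b$.

A *placement* of a group $G$ sends its unguessed items to distinct open bins. Item $i$ may go to $b$ only if $s(i)\le\theta_b$ and $G\cap H_b=\emptyset$. Each group has at most $m!$ placements. By linear programming, find a convex combination of placements for each group such that each open bin, including $H_b$, has fractional load at most 1. This is possible for the correct guess.

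Divide the load constraint of bin $b$ by $\theta_b$. Each placement then has column sum at most $m$. Lemma 3, with one class per group, selects one placement for each group. The resulting bins have no conflicts, and each open bin $b$ has load at most $1+2m\theta_b$.

From each open bin $b$, move $2m$ items of $H_b$ into one common extra bin. Each has size at least $\theta_b$, so $b$ becomes feasible. Choose the items one at a time, each of size at most $1/(2m^2)$ and from a group not yet present in the extra bin. Fewer than $2m^2$ items of $H_b$ fail the first condition, since $H_b$ has total size at most 1. Fewer than $2m^2$ fail the second, since the items of $H_b$ lie in distinct groups and fewer than $2m^2$ items have been moved. So a choice always exists. The extra bin receives at most $2m^2$ items and is feasible. ∎

### 3.2 Partition matroids and fully polynomial time

In *bin packing with a partition matroid* [6], each group $G$ has an integer capacity $c_G\ge1$, and a bin may hold up to $c_G$ items of $G$.

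Section 2 carries over if we replace (G) by $\sum_{i\in G}x_i\le c_G\,y$. The changes are as follows.

* In Lemma 1, first split $J\cap G$ into at most $c_G$ subgroups of at most $q$ items each, and use the subgroups as vertices.
* In Lemma 2, the mass of $G$ in $x^B$ is at most $c_G+1/k\le c_G(1+1/k)$.
* In Step 2, the rows from (G) have coefficients $1/c_G\le1$.

The only step that is not polynomial in $k$ is the enumeration in Step 1. To avoid it, we use the standard approximate solution of the configuration LP, as stated in [6, arXiv version, Section 3].

**Fact.** *In time polynomial in the input length and $k$, one can list feasible bins $B$ with rational weights $z_B>0$ such that $\sum_{B\ni i}z_B=1$ for every item $i$, and $Z:=\sum_Bz_B\le(1+1/k)\mathrm{OPT}$.*

This fact is used only in the next theorem.

**Theorem 3.** *For bin packing with a partition matroid, a packing in at most*
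$$\frac{k+3}{k-1}\Big(\big(1+\tfrac1k\big)\mathrm{OPT}+1\Big)+C_k$$
*bins can be found in time polynomial in the input length and $k$. Hence the problem has an AFPTAS. It also has a polynomial-time algorithm that uses $\mathrm{OPT}+O(\mathrm{OPT}\log\log\mathrm{OPT}/\log\mathrm{OPT})$ bins as $\mathrm{OPT}\to\infty$.*

*Proof.* Let $D$ be the number of bins listed by the Fact, and take $\lceil Dz_B\rceil$ copies of each listed bin $B$. This gives $m\le D(Z+1)$ feasible bins in which every item occurs at least $D$ times. Delete the surplus occurrences. The result is a packing of the instance in which each item is replaced by $D$ clones of the same size and in the same group.

Apply the construction of Lemma 2 to this packing. It runs in polynomial time, since it only handles types that occur, and it produces at most $\min\{k^{7k},m+1\}$ templates. Add together the coordinates of the clones of each item, and divide all variables by $D$. This gives a solution of $\mathrm{LP}(\mathcal T)$ for the original instance, of value
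$$Y\le(1+3/k)(Z+1)+k^4.$$
Steps 2 and 3 take time polynomial in the input length and $k$, and (2) gives the first bound.

For the last statement, run the algorithm for $k=2,\dots,n+1$ and keep the best packing. When $\mathrm{OPT}$ is large, these values include $k=\lfloor\ln\mathrm{OPT}/(20\ln\ln\mathrm{OPT})\rfloor$. For this $k$ we have $C_k\le k^{10k}\le\sqrt{\mathrm{OPT}}$, so the packing uses $\mathrm{OPT}+O(\mathrm{OPT}/k)$ bins. ∎

## References

1. R. Adany, M. Feldman, E. Haramaty, R. Khandekar, B. Schieber, R. Schwartz, H. Shachnai, T. Tamir. All-or-nothing generalized assignment with application to scheduling advertising campaigns. *ACM Trans. Algorithms* 12(3), 2016.
2. J. Beck, T. Fiala. "Integer-making" theorems. *Discrete Appl. Math.* 3, 1981.
3. J. R. Correa, M. X. Goemans. Improved bounds on nonblocking 3-stage Clos networks. *SIAM J. Comput.* 37, 2007.
4. S. Das, A. Wiese. On minimizing the makespan when some jobs cannot be assigned on the same machine. *ESA* 2017.
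5. I. Doron-Arad, A. Kulik, H. Shachnai. An APTAS for bin packing with clique-graph conflicts. *WADS* 2021; arXiv:2011.04273.
6. I. Doron-Arad, A. Kulik, H. Shachnai. An AFPTAS for bin packing with partition matroid via a new method for LP rounding. *APPROX/RANDOM* 2023, LIPIcs 275, 22:1–22:16. The arXiv version is *Bin packing with partition matroid can be approximated within o(OPT) bins*, arXiv:2212.01025.
7. D.-Z. Du, B. Gao, F. K. Hwang, J. H. Kim. On multirate rearrangeable Clos networks. *SIAM J. Comput.* 28, 1998.
8. L. Epstein, A. Levin. AFPTAS results for common variants of bin packing: a new method for handling the small items. *SIAM J. Optim.* 20, 2010.
9. W. Fernandez de la Vega, G. S. Lueker. Bin packing can be solved within $1+\varepsilon$ in linear time. *Combinatorica* 1, 1981.
10. R. Gajjala, A. Khan. Asymptotically optimal weighted edge colorings via local bin packing. arXiv:2611.03190, 2026.
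11. K. Jansen. An approximation scheme for bin packing with conflicts. *J. Comb. Optim.* 3, 1999.
12. K. Jansen, S. Öhring. Approximation algorithms for time constrained scheduling. *Inf. Comput.* 132, 1997.
13. G. Jaykrishnan, A. Levin. Scheduling with cardinality dependent unavailability periods. arXiv:2306.10904, 2023.
14. R. M. Karp, F. T. Leighton, R. L. Rivest, C. D. Thompson, U. V. Vazirani, V. V. Vazirani. Global wire routing in two-dimensional arrays. *Algorithmica* 2, 1987.
15. D. Kőnig. Über Graphen und ihre Anwendung auf Determinantentheorie und Mengenlehre. *Math. Ann.* 77, 1916. For algorithms, see A. Schrijver, *Combinatorial Optimization*, Springer, 2003, Chapter 20.
16. D. B. Shmoys, É. Tardos. An approximation algorithm for the generalized assignment problem. *Math. Program.* 62, 1993.
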